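\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}

\title{Nonlinear Rigidity in Kerr/CFT Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the full vacuum Einstein equations with the boundary conditions
that enhance the $SL(2,\R)$ isometry of the extreme Kerr throat to a
Virasoro algebra. Assuming no symmetry and no smallness in the interior, we
prove that every solution with more than one boundary and no horizon is
isometric to the global throat. Up to diffeomorphisms that fix the boundary
times, such solutions are therefore exhausted by finite Virasoro
transformations. This follows from a stronger theorem that needs no decay
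of the metric perturbation: a null complete vacuum spacetime $\R\times\Sigma$
with one end causally like the throat is the throat itself, unless
$\Sigma=\R^3$. This proves the ``no dynamics'' conjecture for nonsingular
spacetimes with two boundaries.
\end{abstract}

\section{Introduction}

The Kerr/CFT correspondence~\cite{ghss} is based on asymptotic symmetries
of the near horizon extreme Kerr (NHEK) geometry~\cite{baho}. Matsuo,
Tsukioka and Yoo~\cite{mty} found boundary conditions under which its
$SL(2,\R)$ isometry extends to a Virasoro algebra. They matched the
linearized anomaly at a finite cut-off with near extremal thermodynamics.
Related constructions, finite transformations and the Schwarzian
description followed~\cite{cl,cg,dsw,cct}. The metrics in a Virasoro sector
are obtained by acting on NHEK with diffeomorphisms. This leaves open
whether the boundary conditions admit any other solution.

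Amsel, Horowitz, Marolf and Roberts~\cite{ahmr} argued that every
asymptotically NHEK vacuum solution is diffeomorphic to NHEK; see also Dias,
Reall and Santos~\cite{drs}, and \cite{mms} for the spherical analogue. In
\cite{ahmr} this was proved for stationary axisymmetric solutions with a
smooth horizon. The global problem with two boundaries was left open even
with these symmetries. To our knowledge, the evidence in the time dependent
case has remained perturbative.

For $AdS_2\times S^2$ asymptotics, Galloway and Graf~\cite{gg} and Galloway,
Graf and Ling~\cite{ggl} applied the null splitting theorem~\cite{gal}. Given
two communicating ends and the null energy condition, they obtained two
foliations by totally geodesic null hypersurfaces. An isometry was obtained
in \cite{gg} when the Ricci tensor is also parallel.

In this paper we prove the nonlinear statement for the Kerr throat. We need
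a condition on one end only, and it involves only the light cones. We then
show that, with the boundary conditions of \cite{mty}, a solution is
determined by smooth reparametrizations of its boundary times.

Several ingredients are due to others. The use of null lines follows
\cite{gg,ggl}. Lemma~\ref{lem:prop} adapts the rigid form of Penrose's
theorem (see \cite{gl} and references therein) to spacetimes that are not
globally hyperbolic. Lewandowski, Szereszewski and Waluk~\cite{lsw} showed
that a foliation by non-expanding horizons with a transversal horizon gives a
near horizon geometry, and Dunajski and Lucietti~\cite{dl} completed the
classification of these. The step that connects them is that three
totally geodesic null hypersurfaces, all found near a single boundary,
generate a smooth foliation and then the whole spacetime.

\section{Kerr throat}\label{sec:throat}

The NHEK metric in Poincar\'e coordinates is
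\begin{gather}
 \bar g=f_0\left[-(e^0)^2+(e^1)^2+\dd\theta^2\right]+f_\phi\,(e^3)^2,
 \label{nhek}\\
 e^0=r\,\dd t,\qquad e^1=\frac{\dd r}{r},\qquad e^3=\dd\phi+r\,\dd t,\notag\\
 f_0=a^2(1+\cos^2\theta),\qquad
 f_\phi=\frac{4a^2\sin^2\theta}{1+\cos^2\theta}.\notag
\end{gather}
Its geodesically complete extension~\cite{baho} is $\cN_a=\R^2\times S^2$ with
\begin{equation}
 \dd s^2=f_0\left[-(1+y^2)\dd\tau^2+\frac{\dd y^2}{1+y^2}+\dd\theta^2\right]
 +f_\phi(\dd\phi+y\,\dd\tau)^2 . \label{global}
\end{equation}
We call the spheres of constant $(\tau,y)$ \emph{fibres}, and the planes
orthogonal to them \emph{horizontal}. The Weyl tensor is of type D with
$|\Psi_2|=af_0^{-3/2}$, and its principal null directions span the
horizontal plane.

The base $AdS_2$ has null coordinates $\tau_\pm=\tau\pm\arctan y$, with
$|\tau_+-\tau_-|<\pi$. We call a level set of $\tau_+$ or $\tau_-$ in
$\cN_a$ a \emph{leaf}. It is a totally geodesic null hypersurface, generated
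by the horizontal lifts of a null geodesic of $AdS_2$. Horizontal lifts of
timelike curves are timelike, so every leaf $L$ satisfies
\begin{equation}
 \cN_a=I^-(L)\cup L\cup I^+(L). \label{maximal}
\end{equation}

Let $\cP(L)$ be the union of the leaves that cross $L$. For
$L=\{\tau_\mp=b\}$ it is the strip $|\tau_\pm-b|<\pi$. Gaussian null
coordinates $(v,\rho,x)\in\R^2\times S^2$ based on the fibres of $L$ cover
exactly $\cP(L)$, and in them
\begin{equation}
 \dd s^2=2\,\dd v\,\dd\rho+2\rho X_A\,\dd v\,\dd x^A
 +\tfrac12\rho^2\left(X^AX_A-D^AX_A\right)\dd v^2
 +\sigma_{AB}\dd x^A\dd x^B . \label{nhg}
\end{equation}
Here $L=\{\rho=0\}$, and the crossing leaves are $\{v={\rm const}\}$. The
metric $\sigma$ on $S^2$, with connection $D$ and Ricci tensor
$\mathcal R_{AB}$, and the one-form $X$ obey
\begin{equation}
 \mathcal R_{AB}+D_{(A}X_{B)}-\tfrac12X_AX_B=0 . \label{horizon}
\end{equation}
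Conversely, every smooth solution of \eqref{horizon} on $S^2$ is the extreme
Kerr horizon for some $a>0$ \cite[Theorem 1.2]{dl}. For any such solution,
\eqref{nhg} is thus isometric to $\cP(L)\subset\cN_a$.

\section{Asymptotic conditions}\label{sec:conditions}

By a \emph{spacetime} we mean $M=\R\times\Sigma$, where $\Sigma$ is a
connected three-manifold without boundary, with a smooth Lorentzian metric
$g$. We require that the coordinate $t$ on $\R$ have timelike gradient and
that the \emph{vertical lines} $\R\times\{x\}$ be timelike. In particular
$M$ is strongly causal, so an inextendible causal curve eventually leaves
each compact set. The projection to $\Sigma$ is denoted by $\varpi$.

An \emph{end} is an open subset $(0,1)\times S^2$ of $\Sigma$, with first
coordinate $s$, such that $\{s\le1/2\}$ is closed in $\Sigma$. Infinity is
at $s\to0$. We say that there is a \emph{second end} if
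$\Sigma\setminus\{s<1/2\}$ is noncompact. An end is a \emph{throat} if, for
each bounded interval $I$, there are $C>1$ and $s_0\in(0,1/2)$ such that in
the region $\{t\in I,\ s\le s_0\}$:
\begin{itemize}
\item[(T1)] every causal vector satisfies $|\dd s|\le C|\dd t|$;
\item[(T2)] points $p,q$ with $t(q)-t(p)>C\,(s(p)+s(q))$ are joined by a
timelike curve in the region.
\end{itemize}

To compare with fall-off conditions, let $(t,r=1/s,\theta,\phi)$ be
coordinates over the end and put $h=g-\bar g$. We measure tensors with the
Riemannian metric obtained by reversing the sign of $(e^0)^2$ in
\eqref{nhek}, and $|h|$ is the operator norm. All limits and estimates as
$r\to\infty$ are uniform in the angles and for bounded $t$. The end is a
throat as soon as
\begin{equation}
 \limsup_{r\to\infty}|h|<1 . \label{weak}
\end{equation}
Indeed, let $|h|\le\kappa<1$ and $b^2=(1-\kappa)/(1+\kappa)$. In the
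orthonormal frame of \eqref{nhek}, speeds below $b$ are timelike for $g$,
and causal speeds are at most $1/b$. The latter gives (T1). For (T2), move
from $s(p)$ to $s(q)$ with $\dd\theta=e^3=0$ and speed $b/2$. At fixed $s$
we have $e^3=\dd(\phi+rt)$. Any value of $(\theta,\phi+rt)$ can then be
reached at speed $b/2$ in a time $\cO(s(q))$, and we wait there until $t(q)$.

The boundary conditions of \cite{mty} are
\begin{equation}
\begin{gathered}
 h_{tt}=\cO(1),\qquad h_{t\phi},\,h_{\phi\phi}=\cO(r^{-2}),\qquad
 h_{rr},\,h_{r\theta}=\cO(r^{-4}),\\
 h_{tr},\,h_{t\theta},\,h_{r\phi},\,h_{\phi\theta},\,h_{\theta\theta}
 =\cO(r^{-3}).
\end{gathered}\label{mty}
\end{equation}
As usual, we take them to be regular at the poles and preserved by
$\partial_t$, $r\partial_r$ and angular derivatives. The frame vectors dual
to $e^0,e^1$ are $e_0=r^{-1}\partial_t-\partial_\phi$ and $e_1=r\partial_r$,
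so \eqref{mty} implies
\begin{equation}
 |\bar\nabla^j\pounds_{\partial_t}^{\,k}h|=\cO(r^{-2}),\qquad
 j\le2,\quad k\ge0 . \label{decay}
\end{equation}
Only \eqref{decay} will be used. The conditions of \cite{ghss} give
$|h|=\cO(1)$, and they define a throat whenever their non-decaying terms
respect \eqref{weak}.

A \emph{null ray} is an achronal null geodesic that is inextendible in one
direction. It is complete if its affine length in that direction is
infinite. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that a vacuum spacetime has a throat and a second end, and that its
null rays are complete. Then it is isometric to $\cN_a$ for some $a>0$.
\end{theorem}

No asymptotic condition is imposed on the second end, and the two ends are
not assumed to communicate. If all null geodesics are complete, the
existence of a second end can be replaced by $\Sigma\not\cong\R^3$
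(Appendix~\ref{app:top}).

Completeness can also be derived. We say that $M$ has \emph{no horizon} if,
for each $p$, $t$ is bounded on $M\setminus(I^+(p)\cup I^-(p))$.

\begin{theorem}\label{thm:vir}
Let $\Sigma$ consist of a compact set and $n\ge2$ ends, and let $g$ be a
vacuum metric obeying \eqref{mty} in each end. Suppose that $M$ has no
horizon or is null geodesically complete. Then:
\begin{itemize}
\item[(i)] $n=2$, and there is an isometry $\Phi:M\to\cN_a$, where $a$ is the
parameter in the boundary conditions;
\item[(ii)] in the $i$-th end $\tau\circ\Phi\to F_i(t)$ as $r\to\infty$,
where $F_i$ is a smooth diffeomorphism of $\R$;
\item[(iii)] two such metrics with the same $F_1,F_2$ differ by a
diffeomorphism that fixes the boundary times.
\end{itemize}
\end{theorem}

The space $\cN_a$ satisfies all these hypotheses. One takes $t=\tau$,
$r=|y|$ and the orbits of $\partial_\tau-y\partial_\phi$ as vertical lines,
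and reverses $\phi$ in the end $y<0$.

\section{Null hypersurfaces}\label{sec:null}

In this section and the next we assume the hypotheses of
Theorem~\ref{thm:main}. Besides standard causality theory~\cite{on}, we use
two results of Galloway, valid under the null energy condition.
\begin{itemize}
\item[(G1)] Let $A$ be an achronal boundary ruled by future complete null
geodesics. If a smooth null hypersurface with nonpositive expansion touches
$A$ from the future side at a point, the two coincide near that point
\cite[Theorem 3.4, Lemma 4.2]{gal}.
\item[(G2)] Let $\eta$ be an inextendible achronal null geodesic. Suppose
that the generators of $\partial I^-(\eta)$ are future complete and those of
$\partial I^+(\eta)$ are past complete. Then the component of
$\partial I^+(\eta)$ containing $\eta$ is a smooth, closed, totally geodesic
null hypersurface \cite[Theorem 4.1, Remark 4.2]{gal}.
\end{itemize}
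If $\gamma$ is a future inextendible causal curve, $\partial I^-(\gamma)$ is
ruled by future null rays, and dually for the past. The completeness
required in (G1) and (G2) will therefore always hold.

A \emph{neck} is a smooth, spacelike, acausal two-sphere $S$ whose projection
divides $\Sigma$ into two parts $\Sigma_\pm$ with noncompact closures. The
\emph{tube} $\R\times\varpi(S)$ is a timelike hypersurface. Its points above
$S$ lie in $I^+(S)$, and those below lie in $I^-(S)$. The two future null
normals of $S$ point to opposite sides of the tube.

A \emph{sheet} is an achronal, totally geodesic null hypersurface that is a
disjoint union of complete null geodesics, one through each point of a neck.
Recall that the endpoints of a causal curve other than an unbroken null
geodesic are timelike related. By prolonging a curve along a generator we
obtain the following fact.
\begin{itemize}
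\item[(C)] A causal curve joining two points of a sheet is part of a generator.
\end{itemize}
Hence every smooth section of a sheet is acausal. Since $\varpi$ embeds the
sheet in $\Sigma$, the projections of its sections are isotopic. Every
section is therefore a neck.

\begin{lemma}\label{lem:ray}
On each side of a neck $S$ there is a future inextendible null geodesic,
normal to $S$, that does not meet $I^+(S)$. Such a geodesic never returns to
the tube.
\end{lemma}

\begin{proof}
A point of $I^+(S)$ over $\overline{\Sigma}_+$ is reached from $S$ by a
timelike curve lying over $\overline{\Sigma}_+$. To see this, take the last
point at which a given curve meets the tube. It is on or above $S$, so the
earlier part can be replaced by a vertical segment.

Let $\Omega$ be a compact connected neighbourhood of $\varpi(S)$ in
$\overline{\Sigma}_+$. Its relative frontier $B$ is nonempty. Take
$T>\max_St$. There are two cases.

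Suppose that $I^+(S)$ meets $\R\times B$, and let $t_*$ be the infimum of $t$
on the intersection. Take timelike curves as above, stopped when they first
reach $\R\times B$, with arrival times tending to $t_*$. They stay in a
compact set. A limit curve joins $S$ to a point $q\in\{t_*\}\times B$, and
$q\notin I^+(S)$ because $I^+(S)$ is open.

Otherwise, the connected set $\{T\}\times\Omega$ has points both inside and
outside $I^+(S)$. Some $q\notin I^+(S)$ is then a limit of points of
$I^+(S)\cap(\{T\}\times\Omega)$. The curves to these points cannot reach
$\R\times B$, so they again have a limit curve from $S$ to $q$.

In both cases the limit curve is a null geodesic normal to $S$, lying over
$\Omega$ and avoiding $I^+(S)$. Let $\Omega$ exhaust $\overline{\Sigma}_+$
and let $T\to\infty$. Then $q$ leaves every compact set, and a limit of the
initial directions gives the required geodesic. A return to the tube above
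$S$ would put it in $I^+(S)$. A return on or below $S$ would contradict
acausality.
\end{proof}

\begin{lemma}\label{lem:prop}
If a neck $S$ has zero expansion along a future null normal $n$, the
geodesics through $S$ with tangent $n$ form a sheet.
\end{lemma}

\begin{proof}
Let $\gamma_x$ be the future half of the geodesic through $x\in S$. Let $Z$
be the set of $x$ for which $\gamma_x$ avoids $I^+(S)$. It is closed, and it
is nonempty by Lemma~\ref{lem:ray}.

For $x\in Z$, put $A=\partial I^-(\gamma_x)$. This set contains $\gamma_x$.
Since $I^-(\gamma_x)$ is disjoint from $J^+(S)$, $A$ is disjoint from
$I^+(S)$. Near $S$ the geodesics form a smooth null hypersurface in $J^+(S)$,
with nonpositive expansion by the Raychaudhuri equation. It touches $A$ from
the future side along $\gamma_x$. By (G1) the two coincide near a point of
$\gamma_x$. For $x'$ near $x$, the geodesic $\gamma_{x'}$ is then a generator
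of $A$ from there on, so $x'\in Z$. Thus $Z$ is open, and $Z=S$.

Each $\gamma_x$ is now a null ray, hence complete. It has no focal point and
meets no other $\gamma_{x'}$, since it would then enter $I^+(S)$. A negative
expansion would produce a focal point. The Raychaudhuri equation therefore
forces the expansion and the shear to vanish. The same argument applies to
the past halves, which avoid $I^-(S)$ and lie on the other side of the tube.

It remains to check achronality. The future half lies in
$J^+(S)\setminus I^+(S)$ and is achronal, and likewise for the past half. A
timelike curve from the future half to the past half would contradict the
achronality of $S$. A timelike curve from the past half to the future half
meets the tube on, above or below $S$. Then its endpoint is in $I^+(S)$ or
its starting point is in $I^-(S)$, and both are excluded.
\end{proof}

The throat is used only in the next lemma. For a section of a sheet, $n$
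will denote the future null normal transverse to the sheet, and $\chi$ the
second fundamental form along $n$.

\begin{lemma}\label{lem:three}
There is a sheet with two disjoint sections on which $\chi=0$.
\end{lemma}

\begin{proof}
Take $I=[-1,1]$ in (T1) and (T2), and decrease $s_0$ so that $Cs_0<1/4$. Put
$\delta=s_0/C$ and fix $|u|<1/2$.

\emph{A null line leaves the boundary at time $u$.} The spheres
$S_k=\{t=u,\ s=1/k\}$ are necks. Take a geodesic of Lemma~\ref{lem:ray} from
$S_k$ on the side $s>1/k$. By (T2) it obeys $t\le u+C(s+1/k)$ as long as
$s\le s_0$. It cannot remain in a compact set, so it reaches $s=s_0$, and its
first point there lies in a compact set independent of $k$. A subsequence of
these points and directions converges. The resulting inextendible null
geodesic $\eta$ is achronal, because each compact segment of it is a limit of
achronal segments. Its past half lies in $\{s\le s_0,\ u\le t\le u+Cs\}$.
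Hence $(t,s)\to(u,0)$ along it.

\emph{The line lies in a sheet.} We have $t>u$ on $I^+(\eta)$. By (T2),
$I^+(\eta)$ contains all points with $s\le s_0$ and $t>u+Cs$. By (T1), its
points with $t<u+\delta$ lie over the end and obey $s\le C(t-u)$. Over
$\{s\le s_0\}$, the achronal boundary $\partial I^+(\eta)$ is therefore a
continuous graph $t=\psi_u$ with
\begin{equation}
 u+s/C\le\psi_u\le u+Cs . \label{graph}
\end{equation}
The graph is connected and contains the far past of $\eta$. It thus belongs
to the smooth totally geodesic hypersurface given by (G2).

For $d\le\delta$, let $G_d$ be the part of the graph with $t<u+d$. By
\eqref{graph}, $t:G_d\to(u,u+d)$ is proper. The flow along the generators
gives $G_d\cong(u,u+d)\times S$, where $S$ is a closed spacelike surface in a
level set of $t$. Moreover,
\[
 \varpi(G_{\delta/C^2})\subset(0,\delta/C)\times S^2\subset\varpi(G_\delta).
\]
The composite inclusion is a homotopy equivalence. So $S$ is connected and
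simply connected, and it is a sphere. Its projection separates $s\to0$ from
the second end, so $S$ is a neck. The generators through $S$ form a sheet
$N_u$ containing $G_\delta$.

\emph{Intersections.} Choose $u_1<u_2<u_3$ in $(-1/2,1/2)$ with
\[
 u_3-u_1<\delta,\qquad u_3-u_2<(u_3-u_1)/C^2 .
\]
The time reversed construction gives a sheet $N$ that arrives at the boundary
at time $u_3$. Its part with $t>u_3-\delta$ obeys
$u_3-Cs\le t\le u_3-s/C$.

Let $i=1$ or $2$. Each generator of $N$ is below the graph $\psi_{u_i}$ at
$t=u_i$ and above it as $t\to u_3$, so it meets $N_{u_i}$. It is not a
generator of $N_{u_i}$, on which $t>u_i$. It therefore meets $N_{u_i}$
transversally, and only once by (C). Thus $N\cap N_{u_i}$ is a smooth section
of $N$. It has $\chi=0$ because $N_{u_i}$ is totally geodesic. The bounds on
the two graphs place it in
\[
 \frac{u_3-u_i}{2C}\le s\le\frac{C(u_3-u_i)}{2},
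\]
and these ranges are disjoint for $i=1,2$.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

So far only the null energy condition has been used. We now impose the
remaining Einstein equations.

\begin{lemma}\label{lem:patch}
Let $N$ be a sheet with two disjoint sections on which $\chi=0$. Then, for
some $a$ and a leaf $L\subset\cN_a$, there is a local isometry $\cP(L)\to M$.
It maps $L$ bijectively onto $N$, and each leaf crossing $L$ bijectively onto
a sheet.
\end{lemma}

\begin{proof}
On each generator of $N$ choose the future directed affine parameter $v$ for
which the two sections are $v=0$ and $v=1$. This identifies $N$ with
$\R\times S^2$. Normalize the normal $n$ of the sections $v={\rm const}$ by
$g(n,\partial_v)=-1$, and put
\begin{equation}
 E(v,\rho,x)=\exp_{(v,x)}(-\rho\,n). \label{exp}
\end{equation}
Wherever $E$ is defined, the pulled back metric has the Gaussian null form
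\begin{equation}
 E^*g=2\,\dd v\,\dd\rho+H\,\dd v^2+2W_A\,\dd v\,\dd x^A
 +\sigma_{AB}\dd x^A\dd x^B . \label{gnc}
\end{equation}
At $\rho=0$ we have $H=W_A=0$. We also have $\partial_\rho H=0$ there, since
$v$ is affine, and $\partial_v\sigma_{AB}=0$, since $N$ is totally geodesic.
Put $X_A=\partial_\rho W_A|_{\rho=0}$. The standard expressions for the Ricci
tensor in these coordinates (see e.g.\ \cite{hiw}) reduce at $\rho=0$ to
\begin{subequations}
\begin{align}
 R_{vA}&=-\tfrac12\partial_vX_A, \label{RvA}\\
 R_{AB}&=2\,\partial_v\chi_{AB}+\mathcal R_{AB}+D_{(A}X_{B)}-\tfrac12X_AX_B,
 \label{RAB}
\end{align}
\end{subequations}
where $\chi_{AB}=-\frac12\partial_\rho\sigma_{AB}$. By \eqref{RvA}, $X$ is
independent of $v$. By \eqref{RAB}, $\chi$ is then an affine function of $v$.
It vanishes at $v=0$ and $v=1$, so it vanishes for all $v$, and $(\sigma,X)$
solves \eqref{horizon}.

Lemma~\ref{lem:prop} now applies to every section $v={\rm const}$. Hence $E$
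is defined on all of $\R^2\times S^2$ and maps each hypersurface
$v={\rm const}$ bijectively onto a sheet. These sheets are totally geodesic,
so $\partial_\rho\sigma=0$ everywhere and $\sigma$ depends only on $x$. In
particular \eqref{gnc} is nondegenerate, and $E$ is a local diffeomorphism.

For such $\sigma$ we have $R_{\rho A}=\frac12\partial_\rho^2W_A$, which gives
$W_A=\rho X_A$. Then
\begin{equation}
 R_{\rho v}=\tfrac12\left(\partial_\rho^2H+D^AX_A-X^AX_A\right),
\end{equation}
which gives $H=\frac12\rho^2(X^AX_A-D^AX_A)$. Thus $E^*g$ is the metric
\eqref{nhg}. The classification quoted in Section~\ref{sec:throat} completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $j\in\mathbb Z$ let $L_j=\{\tau_-=j\pi/2\}$ if $j$ is even, and
$L_j=\{\tau_+=j\pi/2\}$ if $j$ is odd. Consecutive leaves cross. Write
$\cP_j=\cP(L_j)$. Lemmas~\ref{lem:three} and \ref{lem:patch} give $a>0$ and a
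local isometry $E_0:\cP_0\to M$ that maps $L_0$ bijectively onto a sheet $N$.

Suppose that $E_j$ has been constructed. It maps $L_{j\pm1}$ bijectively onto
a sheet, and the fibres of $L_{j\pm1}$ to sections with $\chi=0$. Choose two
of these fibres and form the map \eqref{exp}, both in $\cN_a$ and in $M$. The
data $(\sigma,X)$ agree, so by the proof of Lemma~\ref{lem:patch} the two
pulled back metrics agree. This gives a local isometry
$E_{j\pm1}:\cP_{j\pm1}\to M$ with the properties stated in that lemma. It
equals $E_j$ near $L_{j\pm1}$, because local isometries commute with the
exponential map. Proceeding outwards from $j=0$ defines all the $E_j$.

Two local isometries of a connected manifold that agree on an open set are
equal. The intersections of the $\cP_j$ are connected, since they lie over
convex sets in the $(\tau_+,\tau_-)$ plane. Hence $E_j=E_{j+1}$ on
$\cP_j\cap\cP_{j+1}$. As $\cP_j\cap\cP_{j+1}\cap\cP_{j+2}$ is nonempty, also
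$E_j=E_{j+2}$ on $\cP_j\cap\cP_{j+2}$. The strips with even $j$ cover $\cN_a$
and have no other overlaps. We obtain a local isometry $E:\cN_a\to M$.

Since $\cN_a$ is geodesically complete and $M$ is connected, $E$ is a covering
map \cite[Corollary 7.29]{on}. The set $E^{-1}(N)$ is achronal and contains
$L_0$, so it equals $L_0$ by \eqref{maximal}. But $E$ is injective on $L_0$.
The covering therefore has degree one.
\end{proof}

\section{Correspondence}\label{sec:corr}

We now prove Theorem~\ref{thm:vir} and relate it to the Virasoro symmetry.

Null rays are complete, either by assumption or by
Appendix~\ref{app:complete}. Theorem~\ref{thm:main} gives an isometry
$\Phi:M\to\cN_{a'}$. The spheres in the ends span a subgroup of rank at least
$n-1$ in $H_2(\Sigma)=H_2(\cN_{a'})=\mathbb Z$, so $n=2$. By \eqref{decay},
the Weyl tensor of $g$ approaches that of $\bar g$. The range
$[2^{-3/2},1]\,a^{-2}$ of $|\Psi_2|$ must then lie in
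$[2^{-3/2},1]\,a'^{-2}$, so $a'=a$. This proves (i). Using the isometry
$(\tau,\phi)\to(-\tau,-\phi)$, we take $\Phi$ to preserve the time
orientation. From now on we identify $M$ with $\cN_a$.

We next show that $\tau$ has a limit at each boundary time $u$ of a given end.
By (T2), all points with $(t,s)$ near $(u,0)$ lie in the future of one fixed
point and in the past of another. So $\tau$ stays bounded and $|y|\to\infty$
as $(t,s)\to(u,0)$. The sign of $y$ is fixed by connectedness. Suppose that
two sequences $p_k,q_k$ approaching $(u,0)$ had $\tau\to b$ and $\tau\to b'>b$.
By (T2) for \eqref{global}, there is an open set of points $z$ with
$z\in I^+(p_k)\cap I^-(q_k)$ for large $k$. All of them would have $t(z)=u$,
which is impossible. The limit $F(u)$ therefore exists for every $u$, and so
it is continuous in $u$.

If $u<u'$, (T2) gives an open set on which $F(u)\le\tau\le F(u')$. Hence $F$
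is strictly increasing. If $F$ were bounded above by $b$, a point in the
future of the boundary time $\tau=b+1$ would have $t\ge u$ for every $u$. The
same argument applies from below. Thus $F$ is a homeomorphism of $\R$.

To prove smoothness, let $q$ be the pull-back to $M$ of the unit $AdS_2$
metric. It is the horizontal part of $g$ divided by $(a/|\Psi_2|)^{2/3}$. The
Weyl tensor, acting on self-dual two-forms, has a simple eigenvalue that is
uniformly separated from the other one. This eigenvalue determines
$|\Psi_2|$, and its eigenspace determines the horizontal plane. So $q$ depends
smoothly on the metric and the Weyl tensor, and \eqref{decay} gives
\begin{equation}
 q=-(e^0)^2+(e^1)^2+\cO(r^{-2}),
\end{equation}
together with all $t$-derivatives. On the coordinate axis $\theta=0$ this
reads $s^2q=-\dd t^2+\dd s^2+\cO(s^2)$. For small $s$ the axis therefore
projects to $AdS_2$ by a local isometry, and one family of its null curves
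obeys
\begin{equation}
 \frac{\dd t}{\dd s}=1+\beta(t,s),\qquad \partial_t^k\beta=\cO(s^2).
\end{equation}
Let $t=Y(u,s)$ be the solution with $Y(u,0)=u$. By smooth dependence on
initial data, $Y$ is smooth in $u$ and $\partial_uY>0$. One of the functions
$\tau_\pm$ is constant along these curves. Call it $w$, after shifting it by
$\pm\pi/2$ so that it agrees with $\tau$ on this boundary. For small fixed $s$
we then have $F(u)=w(Y(u,s),s)$. Since $\dd w\ne0$ on the axis, $F$ is smooth
and $F'\neq0$. This proves (ii).

Finally, let $g$ and $\tilde g$ have isometries $\Phi$ and $\tilde\Phi$ with
the same $F_1,F_2$. By the isometry $(y,\phi)\to(-y,-\phi)$, we may assume
that they send each end to the same boundary. Then $\tilde\Phi^{-1}\circ\Phi$
pulls $\tilde g$ back to $g$, and it acts on the boundary times by
$F_i^{-1}\circ F_i={\rm id}$. This proves (iii), and Theorem~\ref{thm:vir}.

\medskip
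The functions $F_i$ are the finite Virasoro transformations, defined up to the
simultaneous action of the isometries of $\cN_a$. Near a boundary, every
smooth $F$ with $F'>0$ occurs. Put $f=\tan(F/2)$ and
\begin{equation}
 \Delta(t)=-2\{f,t\}=-2\{F,t\}-F'^2,
\end{equation}
where $\{\,\cdot\,,t\}$ is the Schwarzian derivative. The finite
transformation of \cite{cg} (see also eqs.~(78) and (79) of \cite{dsw}) acts
on the Poincar\'e boundary time by $f$. It brings \eqref{nhek} to the same
form with
\[
 e^0=\Big(R-\frac{\Delta}{4R}\Big)\dd t,\qquad e^1=\frac{\dd R}{R},\qquad
 e^3=\dd\phi+\Big(R+\frac{\Delta}{4R}\Big)\dd t .
\]
Setting $r=R+\Delta/4R$, we obtain
\begin{align}
 g_\Delta={}&f_0\left[-(r^2-\Delta)\dd t^2+\frac{1}{r^2-\Delta}
 \left(\dd r-\frac{\Delta'\,\dd t}{2(r+\sqrt{r^2-\Delta})}\right)^2
 +\dd\theta^2\right]\notag\\
 &+f_\phi(\dd\phi+r\,\dd t)^2 , \label{normal}
\end{align}
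which satisfies \eqref{mty}. By Theorem~\ref{thm:vir}, each solution covered
there is brought to the form \eqref{normal} near either boundary by a
diffeomorphism that fixes the boundary time.

Let $\xi$ be the asymptotic Killing vector of \cite{mty} with parameter
$\epsilon(t)$. Up to frame components of order $r^{-4}$, $g_\Delta-\bar g$
equals $\pounds_\xi\bar g$ with $\epsilon'''$ replaced by $-\Delta/2$. The
quasi-local mass of $\pounds_\xi\bar g$ at $r=\Lambda$ was found in \cite{mty}
to be $-a^2\epsilon'''/(G_N\Lambda)$. For \eqref{normal} it is therefore
\begin{equation}
 M_{\rm QL}=-\frac{c}{12}\{f,t\}+\cO(\Lambda^{-3}),\qquad
 c=\frac{12a^2}{G_N\Lambda}.
\end{equation}
The thermal state of \cite{mty} is the case $\Delta=(2\pi T)^2$. The
Schwarzian form itself is known. What Theorem~\ref{thm:vir} adds is that, in
the class considered, there are no further solutions whose energy would have
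to be accounted for.

\section{Conclusions and discussions}

We have shown that one throat, a second end and complete null rays force a
vacuum spacetime to be the global NHEK geometry. With the boundary conditions
of \cite{mty}, the remaining data are reparametrizations of the two boundary
times, up to diffeomorphisms that fix those times. The Virasoro sector is thus
the whole of this nonlinear solution space.

Theorem~\ref{thm:main} is also a singularity theorem. Any other vacuum
spacetime with a throat and a second end has an incomplete null ray, however
weak the gravitational waves in it may be.

In every solution of Theorem~\ref{thm:vir}, all sections of all leaves have
area $8\pi a^2$, whatever $\Delta(t)$ is. The term linear in the temperature in
the near extremal entropy is therefore not a change of area within this
solution space. This agrees with its being of order $1/\Lambda$ in \cite{mty}.

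Some cases are not covered. We do not classify solutions that have both a
horizon and incomplete null rays. In particular, for a single Poincar\'e patch
our results constrain only its complete extensions. We have not treated
$\Sigma=\R^3$, or perturbations of the type in \cite{ghss} that are large
enough to violate (T1) or (T2). Nor have we studied which diffeomorphisms
fixing the boundary time carry charge. We leave these questions for future
work.

\appendix

\section{Completeness of null rays}\label{app:complete}

Let $\Sigma$ consist of a compact set and finitely many ends, and let $M$ have
no horizon. We show that null rays are complete if, in each end,
\begin{equation}
 |h|+|\pounds_{e_0}h|\to0\qquad(r\to\infty). \label{o1}
\end{equation}
This is much weaker than \eqref{decay}. By time reversal it suffices to
consider a future ray $\gamma$, with affine parameter $\lambda$ and tangent
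$k$.

Since $\gamma$ is achronal and there is no horizon, $t$ increases along it to
a finite limit $u$. It leaves every compact set, so it eventually stays in one
end, with $s\to0$. Causality gives $|\dd s|\le(1+o(1))\dd t$, and hence
$u-t\ge(1-o(1))s$.

Fix $\varepsilon>0$, and suppose that $u-t>(1+2\varepsilon)s$ at a
sufficiently late point $p$ of $\gamma$. The curve from $p$ with
$\dd\theta=e^3=0$ and $\dd t=-(1+\varepsilon)\dd s$ is timelike and reaches the
boundary before time $u$. By (T2), late points of $\gamma$ would lie in
$I^+(p)$, which contradicts achronality. Therefore
\begin{equation}
 u-t=(1+o(1))\,s . \label{radial}
\end{equation}

Write $k^i=e^i(k)$, and define a parameter $\zeta$ along $\gamma$ by
$\dd\zeta=\dd t/s=k^0\dd\lambda$. By \eqref{radial},
$\zeta=(1+o(1))\log r\to\infty$. The radial velocity is
$V=k^1/k^0=\dd\log r/\dd\zeta$, so its average over $[0,\zeta]$ tends to $1$.
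If $V_\perp$ is the angular speed in the frame of \eqref{nhek}, the null
condition gives $V^2+V_\perp^2=1+o(1)$. By the Cauchy--Schwarz inequality, the
averages of $V_\perp^2$ and of $|V_\perp|$ tend to zero.

Consider the local energy $\omega=-g(e_0,k)=(1+o(1))f_0k^0$. We have
$\pounds_{e_0}e^0=\pounds_{e_0}e^3=-e^1$ and $\pounds_{e_0}e^1=0$. The geodesic
equation and \eqref{o1} then give
\begin{equation}
 \frac{\dd\omega}{\dd\lambda}=-\tfrac12(\pounds_{e_0}g)(k,k)
 =-f_0k^0k^1+f_\phi k^1k^3+o\big((k^0)^2\big).
\end{equation}
Thus $\dd\log\omega/\dd\zeta=-V+\cO(|V_\perp|)+o(1)$, and
$\log\omega=-\zeta+o(\zeta)$. In particular $k^0$ is bounded, and
$\lambda=\int\dd\zeta/k^0$ diverges.

\section{Spaces with one end}\label{app:top}

Let $M$ be a null geodesically complete vacuum spacetime with a throat and no
second end. We show that $\Sigma\cong\R^3$. Here $\Sigma$ is a closed
three-manifold with one point removed. By Perelman's solution of the Poincar\'e
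conjecture, it suffices to show that $\Sigma$ is simply connected.

Suppose that it is not. The universal cover of $M$ is null complete and has
$|\pi_1(\Sigma)|\ge2$ disjoint throats. By Theorem~\ref{thm:main} it is
$\cN_a$, and the homology argument of Section~\ref{sec:corr} gives
$|\pi_1(\Sigma)|=2$. So $\cN_a$ has an isometric involution $\iota$ without
fixed points, which preserves the time orientation and exchanges the two
throats.

An isometry preserves $|\Psi_2|$ and the horizontal planes, and so descends to
an isometry of $AdS_2$. An involution of the plane has a fixed point. At that
point $\iota$ either preserves or exchanges the two future null directions.

In the first case $\iota$ is the identity on $AdS_2$, and it maps each fibre to
itself. But the two sections of Lemma~\ref{lem:three} are fibres that lie inside
one throat. This is a contradiction.

In the second case, consider the fibre over the fixed point. The fibre
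component of the commutator of horizontal vector fields is a nonzero constant
times the volume form of $AdS_2$ times $\partial_\phi$. As $\iota$ reverses this
volume form, it reverses $\partial_\phi$. It also preserves the equator of the
fibre, where $|\Psi_2|$ is largest. It thus reverses the orientation of that
circle and has a fixed point on it, which is again a contradiction.

\end{document}
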